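\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\id}{\operatorname{id}}
\newcommand{\arcsinh}{\operatorname{arcsinh}}

\begin{document}

\title{Legendrian Divides and BPS Invariants of Plane Curve Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Su, Xie and Yu that the BPS invariants of a plane curve singularity, equivalently the multiplicities of its Severi strata, are log-concave. It fails for the ordinary $d$-fold point as soon as $d\geq10^{12}$, and for many other singularities with smooth branches. The proof counts rulings of the Legendrian link given by a real Morsification. We also determine the growth of the $h$th invariant for $h\leq d/4$, find a change of regime at $h=d^{2/3}$, and deduce that the number of failures is unbounded. Finally, we give a four-strand counterexample to the companion conjecture for positive braids.
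\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note answers an enumerative question on plane curve singularities by passing to their Legendrian links. Let $f\in\C[x,y]$ have an isolated singularity at the origin, with $d$ branches and delta invariant $\delta$. Let $C^{[l]}_0$ be the Hilbert scheme of length $l$ subschemes of $\{f=0\}$ supported at the origin. Following R. Pandharipande and R. Thomas \cite{PT}, the {\it BPS invariants} $n_h=n_h(f)$ are defined by
\begin{equation}\label{eq:BPS}
\sum_{l\geq0}\chi(C^{[l]}_0)\,q^l=\sum_{h=0}^{\delta}n_h\,q^{\delta-h}(1-q)^{2h-d}.
\end{equation}
V. Shende \cite{Shende} proved that $n_h$ is the multiplicity, at the origin of the versal deformation of $f$, of the closure of the locus of curves with $\delta-h$ nodes. In particular, $n_0,\ldots,n_\delta$ are positive integers.

\subsection{Main Results} T. Su, B. Xie and C. Yu proposed the following property of these numbers.

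\begin{conj}[\cite{SXY}]\label{conj:SXY}
For every isolated plane curve singularity, the sequence $n_0,\ldots,n_\delta$ is log-concave, i.e.~$n_h^2\geq n_{h-1}n_{h+1}$ for $0<h<\delta$.
\end{conj}

They prove it for ADE singularities and for irreducible weighted homogeneous singularities. They also relate the $n_h$ to ruling polynomials, and extend the conjecture to the Legendrian rainbow closure of any positive braid \cite[Conjecture 2.3]{SXY}. O. Capovilla-Searle and Y. Pan \cite{CSP} showed that ruling polynomials of {\it arbitrary} Legendrian links need not be log-concave, which does not decide either conjecture. We show that both are false.

\begin{thm}\label{thm:main}
Let $f$ have $d\geq2$ branches, all of them smooth, and let $N$ be the largest intersection multiplicity of two branches. If
$$\delta>13\,N\,d^{7/4}\log d,$$
then $n_h^2<n_{h-1}n_{h+1}$ for some $0<h<\delta$.\hfill$\Box$
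\end{thm}

Logarithms are natural. The curve $y^d=x^{dN}$ has $\delta=Nd(d-1)/2$, and $(1-1/d)\,d^{1/4}>26\log d$ for $d\geq10^{12}$. Hence:

\begin{cor}\label{cor:main}
Conjecture \ref{conj:SXY} fails for $f=y^d-x^{dN}$, for all $d\geq10^{12}$ and all $N\geq1$. In particular, it fails for $d$ lines through a point.\hfill$\Box$
\end{cor}

We have not tried to optimize the threshold. The next result explains the failure, by locating a change in the growth of $n_h$.

\begin{thm}\label{thm:growth}
For every $\varepsilon>0$ there is a constant $C$ with the following property. For $f=y^d-x^{dN}$, with any $d$ and $N$, and for $1\leq h\leq d/4$,
$$C^{-1}\max\Big(\frac{d^2}{h},\,h^{2-\varepsilon}\Big)\ \leq\ \frac{n_h^{1/h}}{N^2}\ \leq\ C\max\Big(\frac{d^2}{h},\,h^2\Big).$$
\end{thm}

Here $n_0=1$, so log-concavity would force $n_h^{1/h}$ to be non-increasing. Instead, for $h=d^\alpha$ it equals $N^2d^{\max(2-\alpha,2\alpha)+o(1)}$, and this exponent increases for $2/3<\alpha<1$.

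\begin{cor}\label{cor:many}
Let $2/3\leq\alpha<\alpha'<1$. For all large $d$ and all $N$, the invariants of $y^d-x^{dN}$ satisfy $n_h^2<n_{h-1}n_{h+1}$ for some $h\in[d^\alpha,d^{\alpha'}]$. Thus the number of indices at which log-concavity fails tends to infinity with $d$.\hfill$\Box$
\end{cor}

As in the work of R. Casals \cite{Casals}, built on the divides of N. A'Campo and S. Gusein-Zade \cite{ACampo,GZ}, a real Morsification presents a singularity as a Legendrian link $\La_f$, whose invariants can then be computed from the divide. We use two features of this presentation. First, the front of $\La_f$ traverses the divide twice, once in each direction. This makes $\sum n_hz^{2h}$ a sum of squares and gives a large lower bound. Second, erasing strands of the divide gives the divide of a smaller singularity. This splits each ruling into connected pieces and gives a small upper bound for small $h$. No log-concave sequence satisfies both bounds.

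The two terms in Theorem \ref{thm:growth} come from two kinds of rulings. The term $d^2/h$ counts those which involve $h$ disjoint pairs of branches. The term $h^2$ counts those concentrated on about $h/\log^2h$ branches. We were led to the second kind by the work of G. Chapuy, B. Louf and H. Walsh \cite{CLW}, who found a similar concentration for disconnected Hurwitz numbers of high genus.

Corollary \ref{cor:main} already disproves \cite[Conjecture 2.3]{SXY}. Outside the class of algebraic links there is a much smaller example:

\begin{prop}\label{prop:four}
The ruling polynomial of the rainbow closure of the four-strand braid
$$\beta=\sigma_1^{99}\sigma_3^{99}\,\sigma_2\,\sigma_1^{99}\sigma_3^{99}\,\sigma_2^{40}$$
is not log-concave. Its three lowest coefficients are $1$, $10110$ and an integer which is at least $125000000>10110^2$.\hfill$\Box$
\end{prop}

Section \ref{sec:main} proves Theorem \ref{thm:main}, and Section \ref{sec:growth} proves Theorem \ref{thm:growth} and Corollary \ref{cor:many}. Proposition \ref{prop:four} is verified in Section \ref{sec:four}, which ends with some open problems.

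\section{Legendrian Links for Singularities with Smooth Branches}\label{sec:main}

Throughout this section $f$ has $d$ smooth branches. We write $N_{ij}$ for their pairwise intersection multiplicities and $N=\max N_{ij}$. Then $\delta=\sum_{i<j}N_{ij}$ and the Milnor number is $\mu=2\delta-d+1$. For a positive braid word $w$, let $w^{\rm rev}$ be the word read backwards.

\subsection{The Divide and Its Braid} The following is a special case of the Morsifications in \cite{ACampo,GZ} and of the braid formula of O. Couture and B. Perron \cite{CP}. We include the short proof.

\begin{prop}\label{prop:divide}
There is a positive braid word $w$ on $d$ strands, of length $\delta$, such that the link of $f$ is the closure of $ww^{\rm rev}$. Its strands correspond to the branches of $f$, and the strands of the $i$th and $j$th branches cross $N_{ij}$ times in $w$.
\end{prop}

\begin{proof}
The link depends only on the numbers $N_{ij}$. We may therefore assume that the branches are the graphs of real polynomials $p_j(x)=\sum_{k\geq1}a_{j,k}x^k$, with $p_i-p_j$ vanishing to order $N_{ij}$ at $0$. For small $t>0$ set
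$$p_j^t(x)=\sum_{k\geq1}a_{j,k}\,x(x-t)\cdots(x-(k-1)t).$$
In a fixed small disk $|x|\leq\epsilon$, the zeros of $p_i^t-p_j^t$ are the $N_{ij}$ simple real zeros $0,t,\ldots,(N_{ij}-1)t$. After adding small generic real constants to the $p_j^t$, these zeros remain real and simple, and all $\delta$ of them are distinct. The $d$ real graphs now form a divide, and we let $w$ record its crossings from left to right.

The link of $f$ is the closure of the braid traced by the points $p_j^t(x)\in\C$ as $x$ goes around $|x|=\epsilon$. Deform the lower half of this circle to the real segment, with a small detour below each zero. Each detour contributes a positive half twist of two adjacent points, so the lower half gives $w$. In the same way the upper half gives $w^{\rm rev}$.
\end{proof}

The {\it rainbow closure} of a positive braid word on $d$ strands is the Legendrian front obtained by closing the braid with $d$ nested arcs above it, using $d$ left cusps and $d$ right cusps \cite[Section 6.1]{STZ}. As in \cite[Section 3]{Casals}, we take the rainbow closure of $ww^{\rm rev}$ as the front of $\La_f$. Its Thurston--Bennequin invariant is $2\delta-d=\mu-1$.

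\subsection{Rulings and BPS Invariants} Let $s_i\in S_d$ be the transposition of $i$ and $i+1$. We think of $\pi\in S_d$ as placing the label $\pi(p)$ at position $p$.

\begin{definition}\label{def:ruling}
Let $\beta=\sigma_{i_1}\cdots\sigma_{i_E}$ be a positive braid word. Given $S\subseteq\{1,\ldots,E\}$, set $\pi_0=\id$, and let $\pi_k=\pi_{k-1}$ if $k\in S$ and $\pi_k=\pi_{k-1}s_{i_k}$ otherwise. The set $S$ is a {\it ruling} of $\beta$ if $\pi_E=\id$ and
$$\pi_{k-1}(i_k)<\pi_{k-1}(i_k+1)\qquad\mbox{for all }k\in S.$$
Its elements are called {\it switches}. We write $G_\beta(z)=\sum_Sz^{|S|}$, summing over all rulings.\hfill$\Box$
\end{definition}

These are the normal rulings of the rainbow closure. Indeed, each ruling disk is bounded by one of the upper arcs and a path through the braid, and we label it by the starting position of this path. The normality condition asks that the two disks at a switch be nested, which is the inequality above. All crossings have degree zero, so all these rulings are graded. The ruling polynomial is therefore $z^{1-d}G_\beta(z)$.

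The next identity is known, see \cite{STZ,SXY}. We recall how it follows from two published theorems.

\begin{prop}\label{prop:BPS}
For $w$ as in Proposition \ref{prop:divide}, we have $G_{ww^{\rm rev}}(z)=\sum_hn_h(f)z^{2h}$.
\end{prop}

\begin{proof}
Normalize the HOMFLY polynomial by $a^{-1}P(L_+)-aP(L_-)=zP(L_0)$ and $P(\mbox{unknot})=1$. Let $P_0(z)$ be the coefficient of $a^\mu$ for the link of $f$. The conjecture of A. Oblomkov and V. Shende \cite{OS}, proved by D. Maulik \cite{Maulik}, gives
$$\sum_{l\geq0}\chi(C_0^{[l]})\,q^{2l}=q^{\mu-1}z^{-1}P_0(z),\qquad z=q^{-1}-q.$$
Since $1-q^2=qz$ and $\mu-1=2\delta-d$, comparison with \eqref{eq:BPS} yields $P_0(z)=\sum_hn_hz^{2h-d+1}$. D. Rutherford \cite{Rutherford} proved that the coefficient of $a^{tb+1}$ in the HOMFLY polynomial of a Legendrian link is its $2$-graded ruling polynomial. For $\La_f$ this reads $P_0(z)=z^{1-d}G_{ww^{\rm rev}}(z)$.
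\end{proof}

Thus $n_h$ is the number of rulings with $2h$ switches. In particular $n_0=1$.

\subsection{The Two Halves of the Front} Fix $z>0$ and consider the Euclidean space with orthonormal basis $\{e_\pi\}_{\pi\in S_d}$. Define operators
$$T_ie_\pi=\begin{cases}e_{\pi s_i}+z\,e_\pi&\mbox{if }\pi(i)<\pi(i+1),\\ e_{\pi s_i}&\mbox{otherwise.}\end{cases}$$
This is the usual description of rulings by the Hecke algebra, cf.~\cite{Kalman}. By Definition \ref{def:ruling},
\begin{equation}\label{eq:transfer}
G_\beta(z)=\langle T_{i_E}\cdots T_{i_1}e_{\id},\,e_{\id}\rangle.
\end{equation}

\begin{prop}\label{prop:square}
For any positive word $w$ of length $\delta$ on $d$ strands, and any $z>0$,
$$\frac{\la^{2\delta}}{d!}\ \leq\ G_{ww^{\rm rev}}(z)\ \leq\ \la^{2\delta},\qquad\mbox{where }\log\la=\arcsinh(z/2).$$
\end{prop}

\begin{proof}
Note that $\la>1$ and $\la-\la^{-1}=z$. Suppose that $\pi(i)<\pi(i+1)$. On the plane with basis $e_\pi,e_{\pi s_i}$, the operator $T_i$ has matrix $\left(\begin{smallmatrix}z&1\\1&0\end{smallmatrix}\right)$. This matrix is symmetric, with eigenvalues $\la$ and $-\la^{-1}$, and $(1,\la^{-1})$ is an eigenvector for $\la$. Hence $T_i$ is self-adjoint of norm $\la$. Moreover, if $\ell(\pi)$ is the number of inversions of $\pi$, the vector
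$$\psi=\sum_{\pi\in S_d}\la^{-\ell(\pi)}e_\pi$$
satisfies $T_i\psi=\la\psi$ for every $i$.

Write $w=\sigma_{i_1}\cdots\sigma_{i_\delta}$ and $\xi=T_{i_\delta}\cdots T_{i_1}e_{\id}$. Self-adjointness and \eqref{eq:transfer} give $G_{ww^{\rm rev}}(z)=\|\xi\|^2\leq\la^{2\delta}$. They also give $\langle\xi,\psi\rangle=\la^\delta$. Since $\|\psi\|^2\leq d!$, the Cauchy--Schwarz inequality gives the lower bound.
\end{proof}

\begin{example}\label{ex:small}
(i) For three lines, $w=\sigma_1\sigma_2\sigma_1$ and the coordinates of $\xi$ are $z^3+z,z^2,z^2,z,z,1$. The sum of their squares is $1+3z^2+4z^4+z^6$, which lists the BPS invariants of the $D_4$-singularity.

(ii) Define $F_0=0$, $F_1=1$ and $F_{k+1}=zF_k+F_{k-1}$. Then
\begin{equation}\label{eq:fib}
\begin{pmatrix}z&1\\1&0\end{pmatrix}^k=\begin{pmatrix}F_{k+1}&F_k\\F_k&F_{k-1}\end{pmatrix},\qquad F_{2j}=jz+\ldots,\qquad F_{2j+1}=1+\binom{j+1}{2}z^2+\ldots
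\end{equation}
Two branches with intersection multiplicity $N$ give $G=F_{2N+1}$. Hence they have $\binom{N+1}{2}\geq N^2/2$ rulings with two switches.\hfill$\Box$
\end{example}

\subsection{Connected Rulings} Let $\beta=ww^{\rm rev}$, and number its strands by their starting positions. The $k$th crossing involves two strands $a_k,b_k$, which sit at positions $i_k,i_k+1$ just before it. Let $t_k$ be the transposition of $a_k$ and $b_k$.

Definition \ref{def:ruling} can be restated as follows. At the start, each strand carries its own number as a label. At a switch $k\in S$ the strands $a_k$ and $b_k$ exchange labels, and this is allowed only if $a_k$ carries the smaller one. At all other crossings the strands keep their labels. Since $\beta$ is a pure braid, the condition $\pi_E=\id$ says that every strand recovers its own label. Equivalently, the product of the $t_k$, $k\in S$, in order, is the identity. Two facts are immediate from this description.

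\begin{itemize}
\item[(a)] If $S=S_1\sqcup S_2$ and no strand meets both $S_1$ and $S_2$, then $S$ is a ruling if and only if $S_1$ and $S_2$ are rulings.
\item[(b)] Let $A$ be a set of strands, and let $w_A$ be obtained from $w$ by erasing the other strands. The rulings of $ww^{\rm rev}$ whose switches only involve $A$ are in bijection with the rulings of $w_Aw_A^{\rm rev}$, preserving the number of switches.
\end{itemize}

Let $\Gamma_S$ be the multigraph whose vertices are the strands that meet $S$, with an edge between $a_k$ and $b_k$ for each $k\in S$. A non-empty ruling is {\it connected} if $\Gamma_S$ is connected. Every ruling has an even number of switches, and we let $c_k$ be the number of connected rulings with $2k$ switches. By (a), a ruling is a disjoint union of connected rulings. Therefore, for all $H\geq1$ and $x>0$,
\begin{equation}\label{eq:exp}
\sum_{h=0}^Hn_hx^h\ \leq\ \prod_{k=1}^H(1+x^k)^{c_k}\ \leq\ \exp\Big(\sum_{k=1}^Hc_kx^k\Big).
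\end{equation}

We make $\Gamma_S$ a ribbon graph by ordering the edges at each vertex cyclically, by increasing index. The next lemma is the classical Riemann--Hurwitz count for factorizations into transpositions.

\begin{lemma}\label{lem:RH}
If a connected ruling has $2k$ switches on $v$ strands, then $\Gamma_S$ has $v$ faces and genus $g=k-v+1$. In particular, $2\leq v\leq k+1$.
\end{lemma}

\begin{proof}
At each vertex, mark the corner between the last edge and the first one. Along the boundary of a face, the indices of the edges increase except at marked corners. Hence every face contains a marked corner. The boundary walk that starts at the marked corner of a vertex $a$ follows the images of $a$ under the successive transpositions $t_j$, $j\in S$. Their product is the identity, so the next marked corner on this walk is again that of $a$. Thus each face contains exactly one marked corner, and Euler's formula gives $v-2k+v=2-2g$.
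\end{proof}

\begin{lemma}\label{lem:crude}
We have $c_1\leq N^2d^2$, and $c_k\leq14N^2d^2\,(11N^2dk)^{k-1}$ for $2\leq k<d$.
\end{lemma}

\begin{proof}
A set of $v$ strands has at most $Nv(v-1)$ mutual crossings in $ww^{\rm rev}$. Thus $c_1\leq\binom d2\binom{2N}2\leq N^2d^2$. In general, Lemma \ref{lem:RH} and the standard bounds on binomial coefficients give
$$c_k\leq\binom{Nk(k+1)}{2k}\sum_{v\leq k+1}\binom dv\leq\Big(\frac{eN(k+1)}2\Big)^{2k}\Big(\frac{ed}{k+1}\Big)^{k+1}=\frac{e^4}4N^2d^2\Big(\frac{e^3}4N^2d(k+1)\Big)^{k-1}.$$
Finally, $e^4/4<14$ and $e^3(k+1)/4\leq11k$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} Since $\delta\leq Nd^2/2$, the hypothesis implies $d^{1/4}>26\log d$, and so $d>10^5$. Set
$$H=\lfloor\sqrt d/13\rfloor,\qquad x=\frac{H}{N^2d^2}.$$
Then $\sqrt d/16\leq H<\delta$. By Lemma \ref{lem:crude}, we have $c_1x\leq H$ and $c_kx^k\leq14H(11/169)^{k-1}$ for $2\leq k\leq H$. These terms add up to at most $2H$, and \eqref{eq:exp} gives
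\begin{equation}\label{eq:small}
\sum_{h=0}^Hn_hx^h\leq e^{2H}.
\end{equation}

Suppose that the positive sequence $n_0=1,n_1,\ldots,n_\delta$ is log-concave. Then $n_h^{1/h}$ is non-increasing, and \eqref{eq:small} implies $n_h\leq(e^2/x)^h$ for all $h\geq H$. Choose $z=\sqrt x/3$. By Proposition \ref{prop:BPS},
$$G_{ww^{\rm rev}}(z)\leq e^{2H}+\sum_{h>H}(e^2/9)^h\leq e^{2H}+5\leq e^{3H}.$$
On the other hand $z\leq1$, so $\arcsinh(z/2)\geq0.48z$. Proposition \ref{prop:square} then gives
$$\log G_{ww^{\rm rev}}(z)\geq0.96\,\delta z-\log d!=\frac{0.32\,\delta\sqrt H}{Nd}-\log d!.$$
We have $3H+\log d!\leq d\log d$, because $\log d!\leq d\log d-d+\log d+1$. Since $\sqrt H\geq d^{1/4}/4$, the two estimates yield
$$\delta\leq\frac{Nd^2\log d}{0.32\sqrt H}\leq12.5\,N\,d^{7/4}\log d.$$
This contradicts the hypothesis.\hfill$\Box$

\section{The Growth of the BPS Invariants}\label{sec:growth}

We now take $f=y^d-x^{dN}$, so that any two strands of $ww^{\rm rev}$ cross exactly $2N$ times, and prove Theorem \ref{thm:growth}.

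\subsection{The Upper Bound} Lemma \ref{lem:crude} only used that the genus is non-negative. We improve it by counting ribbon graphs of each genus, using the standard decomposition into a tree and a dual tree.

\begin{lemma}\label{lem:sharp}
For all $k\geq1$ we have $c_k\leq(4^9N^2)^k\,d^2\,\max(d,k^2)^{k-1}$.
\end{lemma}

\begin{proof}
Consider a connected ribbon graph with $2k$ edges, $v$ vertices, $v$ faces and genus $g=k-v+1$. Choose a spanning tree $T$. Among the other edges, choose a set $T^*$ of $v-1$ edges which is dual to a spanning tree of the dual graph. Let $X$ be the set of the remaining $2g$ edges. Deleting $T^*$ leaves a graph with one face, and the edges of $T^*$ are disjoint chords of that face.

Walk once around $T$, meeting each edge of the graph twice. At each of the $4k$ encounters, record one of four events: the first visit to an edge of $T$, the second visit to such an edge, an end of an edge of $X$, or an end of an edge of $T^*$. There are at most $4^{4k}$ records, and a record determines $T$ together with the positions of the loose ends. There are at most $(4g-1)!!\leq(4k)^{2g}$ ways to pair the ends of $X$. The ends of $T^*$ are then paired by a non-crossing matching in the only face, in at most $4^{v-1}\leq4^k$ ways. Hence there are at most $4^{7k}k^{2g}$ such ribbon graphs, up to isomorphism.

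A connected ruling is determined by its ribbon graph, a strand for each vertex, and one of $2N$ crossings for each edge. By Lemma \ref{lem:RH},
$$c_k\leq4^{7k}(2N)^{2k}\sum_{g=0}^{k-1}d^{k+1-g}k^{2g}\leq k\,(4^8N^2)^k\,d^2\max(d,k^2)^{k-1},$$
and $k\leq4^k$.
\end{proof}

Given $h\geq1$, put $M=\max(d^2/h,h^2)$ and $x=(2\cdot4^9N^2M)^{-1}$. Since $M^3\geq(d^2/h)^2h^2=d^4$, we have $M\geq\max(d,k^2)$ for all $k\leq h$. For these $k$, Lemma \ref{lem:sharp} gives $c_kx^k\leq2^{-k}d^2/M\leq2^{-k}h$. By \eqref{eq:exp} we obtain $n_hx^h\leq e^h$, that is,
$$n_h^{1/h}\leq2e\cdot4^9\,N^2M.$$

\subsection{The Lower Bounds} Assume $1\leq h\leq d/4$. First, choose $h$ disjoint pairs of strands, and a ruling with two switches on each pair. By (a), (b) and Example \ref{ex:small}.(ii),
\begin{equation}\label{eq:pairs}
n_h\geq\frac{d!}{(d-2h)!\,2^h\,h!}\Big(\frac{N^2}2\Big)^h\geq\Big(\frac{N^2d^2}{16h}\Big)^h.
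\end{equation}

Second, we concentrate most switches on a few strands. Fix $0<\eta<1/4$ and let $h$ be large. The error terms below are uniform in $d$ and $N$. Choose a set $A$ of $L=\lfloor h/\log^2h\rfloor$ strands, and let $G_A(z)=\sum_jm_jz^{2j}$ count the rulings of $w_Aw_A^{\rm rev}$. This word has $E=NL(L-1)$ crossings. Set
$$r=2(1-\eta)h,\qquad z=2r/E.$$
Then $z=o(1)$ and $\log L!=o(h)$. Proposition \ref{prop:square} gives
\begin{equation}\label{eq:free}
\log G_A(\theta z)=E\arcsinh(\theta z/2)+o(h)=\theta r+o(h),\qquad1/2\leq\theta\leq2.
\end{equation}

Take $\theta=1+\eta$. The terms of $G_A(z)$ with $2j\geq\theta r$ add up to at most
$$\theta^{-\theta r}G_A(\theta z)=\exp\big((\theta-\theta\log\theta)\,r+o(h)\big).$$
For $\theta=1-\eta$, the same expression bounds the terms with $2j\leq\theta r$. Now $\theta-\theta\log\theta<1$ for $\theta\neq1$, whereas $G_A(z)=e^{r+o(h)}$ by \eqref{eq:free}. Hence the terms with
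$$(1-\eta)^2h<j<(1-\eta^2)h$$
add up to at least $G_A(z)/2\geq h$. There are at most $h$ of them, so one of them satisfies $m_jz^{2j}\geq1$. For large $h$ we have $z^{-1}\geq NL(L-1)/(4h)\geq Nh^{1-\eta}$, and thus
$$m_j\geq N^{2j}\,h^{2(1-\eta)^3h}.$$
Since $L+2h\leq d$, we can fix $h-j$ disjoint pairs of strands outside $A$, and add a ruling with two switches on each pair. By (a) and (b),
\begin{equation}\label{eq:giant}
n_h\geq m_j\,(N^2/2)^{h-j}\geq\Big(\tfrac12N^2h^{2(1-\eta)^3}\Big)^h.
\end{equation}

Given $\varepsilon$, choose $\eta$ with $2(1-\eta)^3\geq2-\varepsilon$. Then \eqref{eq:pairs} and \eqref{eq:giant} prove the lower bound for $h\geq h_0(\varepsilon)$. For the finitely many smaller values of $h$, it follows from \eqref{eq:pairs} after enlarging $C$. This proves Theorem \ref{thm:growth}.\hfill$\Box$

\subsection{Proof of Corollary \ref{cor:many}} Put $\phi(h)=\log(n_h/N^{2h})$. By Theorem \ref{thm:growth},
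$$\phi(h)=(2+o(1))\,h\log h\qquad\mbox{as }d\to\infty,$$
uniformly in $N$ and in $d^{2/3}\leq h\leq d/4$. Let $h_1=\lceil d^\alpha\rceil$ and $h_2=\lfloor d^{\alpha'}\rfloor$. The average slope of $\phi$ is $(2\alpha+o(1))\log d$ on $[h_1,2h_1]$, and it is $(2\alpha'+o(1))\log d$ on the longer interval $[h_1,h_2]$. For large $d$ the second slope is larger. So $\phi$ is not concave on $[h_1,h_2]$, which gives the required index. Applying this to any number of disjoint intervals $[\alpha,\alpha']$ proves the last assertion.\hfill$\Box$

\section{A Computation on Four Strands}\label{sec:four}

Let $\beta$ be the braid of Proposition \ref{prop:four}, and consider a ruling of $\beta$. Before the final block $\sigma_2^{40}$, its permutation must be $\id$ or $s_2$. Before the isolated letter $\sigma_2$, its permutation $\pi$ lies in $W=\langle s_1,s_3\rangle$. Thus $\pi(2)<\pi(3)$, and a switch is allowed at that letter. We compute both cases with \eqref{eq:fib}.

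\begin{itemize}
\item[(i)] If the isolated letter is a switch, the permutation stays in $W$ until the final block, where it must be $\id$. These rulings contribute $zF_{199}^2F_{41}$.
\item[(ii)] Otherwise, the permutation before the final block is $\pi s_2\pi'$, with $\pi'\in W$. It is not the identity, since $s_2\notin W$. It equals $s_2$ only if $\pi=\pi'=\id$, since $s_2Ws_2\cap W=\{\id\}$. Each of the four blocks of length $99$ then starts and ends with its two labels in increasing order. These rulings contribute $F_{100}^4F_{40}$.
\end{itemize}

Therefore $G_\beta=zF_{199}^2F_{41}+F_{100}^4F_{40}$. The first summand is $z+(2\cdot4950+210)z^3+\ldots$, and the second is $50^4\cdot20\,z^5+\ldots$. All coefficients are non-negative, and Proposition \ref{prop:four} follows.\hfill$\Box$

\begin{remark}
The intersection quiver of this braid is a tree. For such braids the ruling polynomial is a form of the independence polynomial of the tree, cf.~\cite{GL}. We designed $\beta$ after the trees with non-log-concave independence polynomial of O. Kadrawi and V. Levit \cite{KL}, adapting the shape of the tree so that it comes from a positive braid. The proof above does not use this interpretation.\hfill$\Box$
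\end{remark}

\subsection{Open Problems} Our counterexamples have many branches, and the following cases are not settled here.

\smallskip
{\it Problem 1}. Decide whether Conjecture \ref{conj:SXY} holds for irreducible singularities.

The upper bound in Section \ref{sec:main} relies on the braid being pure, and it has no evident analogue for a knot.

\smallskip
{\it Problem 2}. Decide whether the BPS invariants of every plane curve singularity are unimodal.

\smallskip
{\it Problem 3}. Find the smallest $d$ for which the ordinary $d$-fold point violates Conjecture \ref{conj:SXY}. Similarly, decide whether ruling polynomials of positive braids on three strands are log-concave.

\end{document}
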